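# Worst-Case Stability for Arbitrary Algorithms with Few Deletions

Claude

*Autonomous unpublished manuscript*

## Abstract

Running an algorithm on a random subsample makes it stable on average over the records, but one record can still control the result. The known deletion-based wrappers with worst-case guarantees rely on the order or geometry of the outputs. We show that neither is needed. For any function with $R$ possible values, we give an explicit sampler that returns the exact value of the function on the data with $h$ records removed. Replacing any record changes the law of its output by $O(\sqrt{\log(Rh)/h})$ in total variation. We also prove a matching lower bound: for $\varepsilon\le1$, small $\delta$ and $R\ge\delta^{-8}$, the number of deletions needed for $(\varepsilon,\delta)$-stability is $\Theta\big(\log R/\{\delta(\varepsilon+\delta)\}\big)$. For outputs in a Hilbert space, a reweighted form of bagging attains the optimal worst-case rate $h^{-1/2}$ in every dimension. As an application, any algorithm with finitely many outputs can be protected from poisoned records at an additive cost in sample size.

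**Keywords:** Algorithmic stability, Black-box wrappers, Differential privacy, Data poisoning.

## 1 Introduction

An analysis is stable if no single record has much influence on its conclusion. Stability underlies generalisation bounds (Bousquet and Elisseeff, 2002), differential privacy (Dwork et al., 2006) and machine unlearning (Ullah et al., 2021). Many algorithms in use are unstable, and others are too complicated to analyse. This has motivated *wrappers*, which call an algorithm as a black box on subsets of the data and combine the results in a stable way.

There are two main approaches. The first is resampling. Soloff, Barber and Willett (2024a,b) prove that bagging stabilises every bounded algorithm with outputs in a Hilbert space. Their guarantee is an average over the record that is removed, and bagging has no comparable guarantee for the most influential record.

The second approach comes from differential privacy and protects every record. Building on Fang, Dong and Yi (2022), Linder et al. (2025) privately return a number between the least and greatest values that a real-valued function takes on large subsets of the data. Afzali, Ashtiani and Smith (2026) study vector-valued functions. However, when the output is a selected model, a ranking or a tree, there is no useful meaning of "between". The natural requirement is then to return an answer that the algorithm actually gave on most of the data.

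These works leave open whether an arbitrary algorithm can be made stable in the worst case under this requirement, and how much data must be discarded. We answer both questions. It is enough to discard a number of records proportional to the *bit length* of the output. Our sampler takes the shortest vector in a convex hull of weighted indicator vectors and samples from its squared coordinates. A construction on graphs of large girth shows that its guarantee is optimal up to a constant factor. We also remove the averaging over records from the Hilbert-space guarantee.

Section 2 states the problem and compares it with earlier work. Section 3 gives the lower bound, and Section 4 gives the wrappers. Applications appear in Section 5, and Section 6 discusses limitations. The main proofs are in the Supplement.

## 2 Motivation and Setup

A dataset is a finite subset of an arbitrary universe $\mathcal X$. Repeated observations are distinguished by identifiers. Two datasets of size $n$ are *neighbours* if they share $n-1$ records. Except in Section 4.2, the black box is a function $f$ from datasets to a set $\mathcal Y$ of size $R\ge2$. Nothing else is assumed about $f$ or $\mathcal Y$. Logarithms are natural.

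### 2.1 Stable Mechanisms

The answers available after at most $h$ deletions are
$$
\mathcal A_h(D)=\{f(C):C\subseteq D,\ |D\setminus C|\le h\}.
$$
A *mechanism* assigns a law $\mu_D$ on $\mathcal Y$ to each dataset of size $n$. It has *depth* $h$ if $\mu_D(\mathcal A_h(D))=1$ for all $D$. It is *$(\varepsilon,\delta)$-stable* if all neighbours satisfy
$$
\sum_{y\in\mathcal Y}\big(\mu_D(y)-e^{\varepsilon}\mu_{D'}(y)\big)_+\le\delta. \tag{1}
$$
This is the inequality that defines $(\varepsilon,\delta)$-differential privacy. For $\varepsilon=0$ it bounds the total variation distance by $\delta$.

Let $h^\star(R,\varepsilon,\delta)$ be the least $h$ such that an $(\varepsilon,\delta)$-stable mechanism of depth $h$ exists for every $\mathcal X$, $n$ and $f$. We also use the Bhattacharyya coefficient and the Hellinger distance,
$$
\mathrm{BC}(\mu,\mu')=\sum_y\sqrt{\mu(y)\mu'(y)},\qquad
H^2(\mu,\mu')=\sum_y\big(\sqrt{\mu(y)}-\sqrt{\mu'(y)}\big)^2=2-2\,\mathrm{BC}(\mu,\mu').
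$$

### 2.2 Motivating Examples

#### 2.2.1 Model selection

Suppose that $f$ selects at most $s$ of $d$ covariates, so that $\log R\le s\log(d+1)$. Stabilising each inclusion decision separately can produce a model that $f$ never selected. The inflated argmax of Soloff, Barber and Willett (2024c) avoids this by returning a set of candidates, with an average-case guarantee. A stable mechanism of small depth returns one model, selected by $f$ on nearly all of the data.

#### 2.2.2 Poisoned data

Suppose that $f$ needs $k$ records and that an adversary has inserted $m$ records. A random $k$-subset is likely to avoid them only if $n$ is of order $km$. Voting over disjoint blocks has the same multiplicative cost (Nissim et al., 2007; Levine and Feizi, 2021). We would like an answer that $f$ gives on a clean $k$-subset, with an overhead that does not grow with $k$.

### 2.3 Research Gap

Write $k=n-h$. Evaluating $f$ on a uniform $k$-subset does not give worst-case stability. If $f(C)$ records whether $C$ contains a particular record, replacing that record changes the law by $k/n$, which is close to one.

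The inverse sensitivity mechanism (McSherry and Talwar, 2007; Asi and Duchi, 2020) handles arbitrary ranges using about $\varepsilon^{-1}\log R$ modifications. Those modifications include insertions, so its answer may come from a dataset with fabricated records. If only deletions are allowed, its score no longer has bounded sensitivity, because removing one record can make a value unattainable.

The hitting-set scores behind the shifted inverse mechanism of Fang et al. (2022) give a first bound. For $k\ge1$, let $\tau_y(D)$ be the least number of deletions that leaves no $k$-subset with value $y$. Each $\tau_y$ changes by at most one between neighbours. Also $\sum_y\tau_y\ge h+1$, since making all these deletions leaves fewer than $k$ records. Sampling in proportion to $\tau_y$ is therefore $(0,R/(h+1))$-stable. This requires a depth that is exponential in the bit length of the output.

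We make two contributions.

- **C.1** We prove that depth of order $\log R/\{\delta(\varepsilon+\delta)\}$ is necessary, even for a mechanism that knows $f$ completely.
- **C.2** We attain this depth with a sampler that evaluates $f$ only on subsets of its input. We also obtain the optimal worst-case guarantee for outputs in a Hilbert space.

## 3 The Cost of Worst-Case Stability

### 3.1 Main Result

The lower bound allows the mechanism to return an unavailable answer with constant probability.

**Theorem 1.** *Let $0\le\varepsilon\le1$ and $0<\delta\le10^{-3}$. Let $R$ and $h$ be integers with $R\ge\delta^{-8}$ and*
$$
1\le h\le 10^{-7}\,\frac{\log R}{\delta(\varepsilon+\delta)}.
$$
*There are a finite universe, a size $n>h$ and a function $f$ with at most $R$ values such that every $(\varepsilon,\delta)$-stable mechanism has $\mu_D(\mathcal A_h(D))<19/20$ for some $D$ of size $n$.*

### 3.2 Ramifications

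For total variation, Theorem 1 requires order $\delta^{-2}\log R$ deletions. When insertions are also allowed, the inverse sensitivity mechanism needs only order $\delta^{-1}\log R$ modifications. Using only genuine records therefore costs a further factor of $1/\delta$.

The dependence on $1/\delta$ remains polynomial when $\varepsilon$ is constant. The very small values of $\delta$ used in differential privacy are thus out of reach for general unordered outputs. The interval guarantee of Linder et al. (2025) has no such restriction.

## 4 Minimum-Norm Sampling

### 4.1 The sampler

Fix integers $k\ge0$ and $h\ge1$, and set
$$
\kappa=\frac{\log(Rh)}{h}.
$$
For a dataset $C$ with $|C|\ge k$, define
$$
\mathcal V(C)=\{f(B):B\subseteq C,\ |B|=k\},\qquad
u_C=e^{-\kappa(|C|-k)}\,\mathbf 1_{\mathcal V(C)}\in\mathbb R^{\mathcal Y}.
$$
The vector $u_C$ lists the answers that survive when the data are reduced to $C$. Each deletion multiplies its weight by $e^\kappa$.

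> **Algorithm 1.** *Input:* a dataset $D$ with $|D|\ge k+h$.
> 1. Evaluate $f$ on the $k$-subsets of $D$.
> 2. Find the point $v_D$ of least Euclidean norm in $K_D=\operatorname{conv}\{u_C:C\subseteq D,\ |C|\ge k\}$.
> 3. Return $y$ with probability $\mu_D(y)=v_D(y)^2/\|v_D\|^2$.

Every $u_C$ is nonnegative and nonzero, so $v_D\ne0$. The output always belongs to $\mathcal V(D)$.

**Theorem 2.** *For every $f$ and all datasets $D,D'$ with at least $k+h$ records, Algorithm 1 satisfies the following.*

*(i) If $D\subseteq D'$, then $\mathrm{BC}(\mu_D,\mu_{D'})\ge\exp(-2\kappa|D'\setminus D|)$.*

*(ii) In general, $H^2(\mu_D,\mu_{D'})\le8\kappa\,|D\triangle D'|$.*

The proof uses two facts. The sets $K_D$ are nested, and adding a record can reduce their distance from the origin only slightly. Together these force the direction of $v_D$ to move slowly. Combining Theorems 1 and 2 determines the optimal depth.

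**Corollary 1.** *Let $0\le\varepsilon\le1$, $0<\delta<1$ and $b=96/\{\delta(\varepsilon+\delta)\}$. Then $h^\star(R,\varepsilon,\delta)\le\lceil2b\log(Rb)\rceil$. If also $\delta\le10^{-3}$ and $R\ge\delta^{-8}$, then*
$$
10^{-7}\,\frac{\log R}{\delta(\varepsilon+\delta)}\ \le\ h^\star(R,\varepsilon,\delta)\ \le\ 400\,\frac{\log R}{\delta(\varepsilon+\delta)}.
$$

**Remark 1.** The size of the dataset need not be fixed. Draw $U$ uniformly from $\{0,\dots,h-1\}$ and run Algorithm 1 with $k=|D|-h-U$, returning $f(\emptyset)$ if $k<0$. The depth is at most $2h$. The inputs $D$ and $D\cup\{x\}$ share $h-1$ of their $h$ possible values of $k$. By Cauchy–Schwarz and Theorem 2(i), their output laws have Bhattacharyya coefficient at least $(1-1/h)e^{-2\kappa}$.

### 4.2 Outputs in a Hilbert space

When outputs can be averaged, the dependence on the size of the range disappears. Let $n=k+h$ with $k,h\ge1$, and let $f$ take values in the unit ball of a real Hilbert space. A *reweighted bagging rule* returns
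$$
g(D)=\sum_{C\subseteq D,\ |C|=k}w(C)f(C).
$$
Here $w$ is a probability vector that may depend on $D$ and on the values of $f$ on the $k$-subsets of $D$.

**Theorem 3.** *There is a reweighted bagging rule such that, for every such $f$ and all neighbours $D,D'$,*
$$
\|g(D)-g(D')\|\le\frac4{\sqrt h}.
$$
*Conversely, there is an $f$ with values in the unit ball of $\mathbb R^{n+1}$ such that every reweighted bagging rule has $\|g(D)-g(D')\|\ge k/(n\sqrt{h+1})$ for some neighbours.*

For $h\le n/2$, the two bounds agree up to a constant factor.

### 4.3 Relation to previous results

For $h\le n/2$, Soloff et al. (2024b) bound the root mean square leave-one-out change of uniformly weighted bagging by $O(h^{-1/2})$. Theorem 3 gives this order for every replacement. Theorem 2 improves the bound $R/\delta$ of Section 2.3 exponentially in $R$.

Several of our tools are borrowed. The shortest vector in a convex hull of indicator vectors is the object behind the convex distance of Talagrand (1995). The proof of Theorem 3 adapts the duality between Lipschitz maps and reversible chains due to Ball (1992), with martingale estimates of the kind used by Naor et al. (2006) and Mendel and Naor (2013). The datasets in Theorem 1 form a homology cover of a graph, a device used by Arzhantseva, Guentner and Špakula (2012). Lemma 3 uses the classical Doob transform.

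## 5 Applications

### 5.1 Model Selection

In the setting of Section 2.2.1, run Algorithm 1 with $k=n-h$. It returns a model that $f$ selects on $n-h$ of the records. By Theorem 2 and Lemma 1, replacing any record changes the probability of every event concerning that model by at most
$$
4\sqrt{\frac{s\log(d+1)+\log h}{h}}.
$$
If $s\log(d+1)=o(n)$, this can be made to vanish while discarding a vanishing fraction of the data.

### 5.2 Poisoned Data

**Corollary 2.** *Let $m\ge1$ and $|D|\ge k+h+m$. For every $D_0\subseteq D$ with $|D\setminus D_0|\le m$,*
$$
\mu_D(\mathcal V(D_0))\ge e^{-4\kappa m}.
$$
*In particular, for $0<\beta<1$, a dataset of size $k+O\big(\frac m\beta\log\frac{Rm}\beta\big)$ suffices to make this probability at least $1-\beta$.*

Take $D_0$ to be the clean records. The sampler is not told which they are, yet it returns an answer that $f$ gives on $k$ clean records.

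This also converts robustness to deletions into robustness to replacements. Suppose that, with probability $1-\alpha$, the function $f$ is correct on every $k$-subset of a clean sample of size $k+h+m$. Let an adversary inspect the sample and replace $m$ records. Algorithm 1 is then correct with probability at least $(1-\alpha)e^{-4\kappa m}$, whatever the definition of correctness.

### 5.3 Adaptive Analyses

**Corollary 3.** *Suppose that an analyst chooses $T$ functions in sequence, each with at most $R$ values and each depending on the earlier answers. Answer each by an independent run of Algorithm 1 with $k=n-h$. The entire transcript is $(0,4\sqrt{\kappa T})$-stable.*

## 6 Discussion

Every algorithm with a finite range can be made stable in the worst case while returning only answers that it gives on large subsets of the data. Corollary 1 identifies the required number of deletions up to a constant factor when $\delta$ is small and $R\ge\delta^{-8}$. For smaller ranges we give upper bounds but do not determine the exact rate. The lower bound uses datasets whose size is exponential in $h$, so better guarantees may hold when $n$ is moderate.

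These results concern what is statistically possible. Algorithm 1 evaluates $f$ on $\binom nh$ subsets, and the weights in Theorem 3 come from a nonconstructive argument. Finding efficient versions for structured classes of algorithms remains open.

---

# Supplement

## A Proofs of Main Results

### A.1 Lemmas

**Lemma 1.** *For laws $\mu,\mu'$ on a finite set, the total variation distance is at most $H(\mu,\mu')$. Moreover, for $0<\varepsilon\le1$,*
$$
\sum_y\big(\mu(y)-e^\varepsilon\mu'(y)\big)_+\le\frac5\varepsilon H^2(\mu,\mu').
$$

*Proof.* The first claim follows from Cauchy–Schwarz, after writing $|a-b|=|\sqrt a-\sqrt b|(\sqrt a+\sqrt b)$. For the second, suppose that $a>e^\varepsilon b\ge0$. Then
$$
\frac{a-e^\varepsilon b}{(\sqrt a-\sqrt b)^2}\le\frac{\sqrt a+\sqrt b}{\sqrt a-\sqrt b}\le1+\frac{2}{e^{\varepsilon/2}-1}\le\frac5\varepsilon .
$$
Apply this with $a=\mu(y)$ and $b=\mu'(y)$, and sum over $y$. ∎

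**Lemma 2.** *If $R,b\ge2$ and $h\ge2b\log(Rb)$, then $\log(Rh)/h\le1/b$.*

*Proof.* The function $\log(Rh)/h$ is decreasing for $Rh\ge e$, so it suffices to take $h=2b\log(Rb)$. Since $2\log x\le x$, we then have $\log(Rh)=\log(Rb)+\log(2\log(Rb))\le2\log(Rb)$. ∎

The next lemma shows that a random walk indexed by any tree stays in a short interval with a probability that is not too small.

**Lemma 3.** *Let $W\ge2$ be an integer and let $0<p\le1/2$. Give the edges of a rooted tree with $m$ edges independent increments, equal to $-1,0,1$ with probabilities $p/2,\,1-p,\,p/2$. Let $S(v)$ be the sum of the increments from the root to $v$. Then*
$$
\Pr\{\max S-\min S\le W-2\}\ge\exp(-\pi^2pm/W^2).
$$

*Proof.* Let $P$ be the transition kernel of the walk on $\mathbb Z$. Set $I=\{1,\dots,W-1\}$, $\phi(t)=\sin(\pi t/W)$ and $\rho=1-p+p\cos(\pi/W)$. Since $\phi(0)=\phi(W)=0$, we have $\sum_{t'\in I}P(t,t')\phi(t')=\rho\phi(t)$ for $t\in I$. Hence
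$$
Q(t,t')=\frac{P(t,t')\phi(t')}{\rho\,\phi(t)}
$$
is a Markov kernel on $I$. It is reversible for the law $\nu\propto\phi^2$.

Draw a label $t_{\rm root}$ from $\nu$. Let $\mathbb P$ and $\mathbb Q$ be the laws obtained by propagating labels down the tree with $P$ and with $Q$. Under $\mathbb Q$, every label has law $\nu$. By a change of measure and Jensen's inequality,
$$
\mathbb P(\text{all labels lie in }I)=\mathbb E_{\mathbb Q}\prod_{\text{edges}}\frac{\rho\,\phi(t_{\rm parent})}{\phi(t_{\rm child})}\ge\rho^m,
$$
because the expected logarithms of $\phi$ cancel on each edge. This event implies $\max S-\min S\le W-2$. Finally, $1-\rho\le\min\{1/2,\ \pi^2p/(2W^2)\}$, so $\rho\ge e^{-2(1-\rho)}\ge e^{-\pi^2p/W^2}$. ∎

We also use the following published result.

**Lemma 4** (Erdős and Sachs, 1963). *For all integers $\Delta\ge3$ and $g\ge3$, there is a $\Delta$-regular simple graph of girth at least $g$ with at most $4\sum_{t=1}^{g-2}(\Delta-1)^t$ vertices.*

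### A.2 Main Results

#### Proof of Theorem 1

The argument has four steps.

1. Fix the parameters and a graph of large girth.
2. Choose height functions that are balanced at every vertex, such that one of them is nearly constant on each small subtree.
3. Encode walks on the graph as datasets, and define $f$.
4. Show that a stable mechanism must put mass on unavailable answers.

**Step 1.** Set
$$
W=\Big\lfloor\frac{2}{\max\{\varepsilon,1000\delta\}}\Big\rfloor,\qquad p=250\,\delta W,\qquad\gamma=\frac1{10W},\qquad J=\Big\lfloor\frac R{2W}\Big\rfloor,\qquad d=\frac{pR}2 .
$$
The hypotheses give $2\le W\le1/(500\delta)$, $\varepsilon W\le2$, $1/W\le1000(\varepsilon+\delta)$, $p\le1/2$ and $\delta R\le J\le R$. They also give $R\ge10^{24}$ and $h\le\delta^{-2}\log R$. It follows that
$$
\frac{\pi^2ph}{W^2}\le\frac{\log R}4,\qquad\frac{\gamma^2d}3\ge\delta^2R. \tag{2}
$$
By Lemma 4, there is an $R$-regular graph $(V,E)$ of girth at least $h+2$ with $|V|\le R^{h+1}$. Give each edge a reference orientation.

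**Step 2.** For $j\le J$ and $e\in E$, draw $\xi_j(e)\in\{-1,0,1\}$ independently with the probabilities in Lemma 3. The *$j$-increment* of a traversal of $e$ is $\xi_j(e)$ in the reference direction and $-\xi_j(e)$ in the other. We claim that the following two properties hold together with positive probability.

- **(a)** For every vertex and every $j$, the number of edges leaving the vertex with $j$-increment $+1$ lies in $[(1-\gamma)d,(1+\gamma)d]$. The same holds for increment $-1$.
- **(b)** For every subtree with at most $h$ edges, there is a $j$ such that the $j$-increments along each path in the subtree sum to at most $W-2$ in absolute value.

Each count in (a) is binomial with mean $d$. By the Chernoff bound and (2), property (a) fails with probability at most $4JR^{h+1}e^{-\delta^2R}$. This is less than $1/2$, because
$$
\log(8JR^{h+1})\le4\delta^{-2}\log^2R<\delta^2R .
$$
The last inequality uses $\delta^4R\ge R^{1/2}$ and $R\ge10^{24}$.

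A subtree is determined by a depth-first tour, so there are at most $2|V|R^{2h}\le R^{5h}$ subtrees in (b). By Lemma 3 and (2), each $j$ works for a given subtree with probability at least $R^{-1/4}$, independently of the others. Property (b) therefore fails with probability at most $R^{5h}\exp(-\delta R^{3/4})$. This is less than $1/2$, because
$$
\log(2R^{5h})\le6\delta^{-2}\log^2R<\delta R^{3/4},
$$
where we used $\delta^3R^{3/4}\ge R^{3/8}$. Fix increments that satisfy (a) and (b).

**Step 3.** Fix $v_0\in V$. Regard $z\in\mathbb Z_{2W}^E$ as a flow, and let $\partial z\in\mathbb Z_{2W}^V$ be its inflow minus its outflow. Define
$$
\mathcal Z=\{z:\partial z=\mathbf 1_v-\mathbf 1_{v_0}\text{ for some }v\in V\}.
$$
This set contains $0$, and each $z\in\mathcal Z$ determines its vertex $v=v(z)$. Define the heights
$$
\theta_j(z)=\sum_{e\in E}\xi_j(e)z_e\in\mathbb Z_{2W}.
$$
A *move* from $z$ sends one more unit of flow along an edge leaving $v(z)$. It produces another element of $\mathcal Z$ and changes $\theta_j$ by the $j$-increment of that traversal. There are $R$ moves from each $z$, and traversing the same edge backwards reverses a move.

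Take $\mathcal X=E\times\mathbb Z_{2W}$ and $n=|E|$, and let $D_z=\{(e,z_e):e\in E\}$. The graph contains a cycle, so $n>h$. A move replaces exactly one record of $D_z$.

The outputs are the pairs $y=(j,c)$ with $j\le J$ and $c\in\mathbb Z_{2W}$. There are $2WJ\le R$ of them. Call $(j,c)$ *valid at $z$* if $\theta_j(z)-c\in\{1,\dots,W-1\}$ modulo $2W$.

Let $C$ be a set with $|C|\ge n-h$ for which $\mathcal Z_C=\{z\in\mathcal Z:C\subseteq D_z\}$ is nonempty. We show that one output is valid throughout $\mathcal Z_C$.

Let $F$ be the set of edges not mentioned in $C$. Since $|F|\le h$, it is a forest. Fix $z\in\mathcal Z_C$, and let $T$ be the component of $v(z)$ in $(V,F)$. For any $z'\in\mathcal Z_C$, the flow $z'-z$ is supported on $F$ and has boundary $\mathbf 1_{v(z')}-\mathbf 1_{v(z)}$. This boundary must sum to zero over the vertices of $T$, so $v(z')\in T$.

A circulation on a forest vanishes. Hence $z'-z$ is the unit flow along the path in $T$ from $v(z)$ to $v(z')$. By (b), there is a $j$ for which all the values $\theta_j(z')$ lie among $W-1$ consecutive residues. Some pair $(j,c)$ is therefore valid at every $z'\in\mathcal Z_C$.

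Let $f(C)$ be such a pair, and give $f$ a fixed output on all remaining sets. Then
$$
\text{every element of }\mathcal A_h(D_z)\text{ is valid at }z. \tag{3}
$$

**Step 4.** Suppose that an $(\varepsilon,\delta)$-stable mechanism has $\mu_D(\mathcal A_h(D))\ge19/20$ for all $D$. Write $\mu_z=\mu_{D_z}$. Fix $y=(j,c)$. For $t\in\mathbb Z_{2W}$, define
$$
m_t(y)=\sum_{z:\ \theta_j(z)-c=t}\mu_z(y),\qquad
L_t(y)=\sum_{z\to z'}\big(\mu_z(y)-e^\varepsilon\mu_{z'}(y)\big)_+ .
$$
The second sum is over moves with $\theta_j(z)-c=t$ and $j$-increment $+1$.

By (a), each $z$ at level $t$ starts at least $(1-\gamma)d$ of these moves. Each $z'$ at level $t+1$ ends at most $(1+\gamma)d$ of them. Consequently,
$$
m_t(y)\le a\,m_{t+1}(y)+\frac{L_t(y)}{(1-\gamma)d},\qquad a=e^\varepsilon\,\frac{1+\gamma}{1-\gamma}.
$$
We have $1\le a^W\le e^{\varepsilon W+3\gamma W}\le e^{2.3}<10$. Iterating $W$ times and summing over $t=1,\dots,W-1$ gives
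$$
\sum_{t=1}^{W-1}m_t(y)\le10\sum_{t=W+1}^{2W-1}m_t(y)+\frac{10W}{(1-\gamma)d}\sum_{t\in\mathbb Z_{2W}}L_t(y).
$$

Now sum over $y$. The left side becomes the total mass on valid outputs, which is at least $0.95|\mathcal Z|$ by (3). The first sum on the right counts only invalid outputs, so it totals at most $0.05|\mathcal Z|$. Applying (1) to each of the $R|\mathcal Z|$ moves gives $\sum_y\sum_tL_t(y)\le\delta R|\mathcal Z|$. Therefore
$$
0.95\le0.5+\frac{10W\delta R}{(1-\gamma)d}=0.5+\frac{20}{250(1-\gamma)}<0.6,
$$
a contradiction. ∎

#### Proof of Theorem 2

Since $v_D$ is the projection of the origin onto $K_D$,
$$
\langle v_D,u\rangle\ge\|v_D\|^2\qquad\text{for all }u\in K_D. \tag{4}
$$

**Step 1: adding one record.** Let $|D|\ge k+h$ and $D^+=D\cup\{x\}$. We show that
$$
\|v_{D^+}\|\ge e^{-2\kappa}\|v_D\|. \tag{5}
$$
Write $r=\|v_D\|$. Since $u_D\in K_D$, we have $r^2\le Re^{-2\kappa h}=1/(Rh^2)$. Define $w(y)=\max\{v_D(y),r^2\}$. Then
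$$
\|w\|^2\le r^2+Rr^4\le r^2(1+h^{-2})\le r^2e^{2\kappa},
$$
because $2\kappa\ge2\log2/h\ge h^{-2}$.

Consider any $C\subseteq D^+$ with $|C|\ge k$.

- If $|C|=k$, then $u_C$ is a standard basis vector, so $\langle w,u_C\rangle\ge r^2$.
- If $|C|>k$, then $C_0=C\setminus\{x\}$ is a subset of $D$ with at least $k$ records. Since $\mathcal V(C_0)\subseteq\mathcal V(C)$, we have $u_C\ge e^{-\kappa}u_{C_0}$ coordinatewise. By (4), $\langle w,u_C\rangle\ge e^{-\kappa}\langle v_D,u_{C_0}\rangle\ge e^{-\kappa}r^2$.

Taking convex combinations gives $\|w\|\,\|v_{D^+}\|\ge\langle w,v_{D^+}\rangle\ge e^{-\kappa}r^2$. This proves (5).

**Step 2: nested datasets.** If $D\subseteq D'$, then $v_D\in K_D\subseteq K_{D'}$. Apply (4) to $D'$, and then apply (5) once for each added record:
$$
\mathrm{BC}(\mu_D,\mu_{D'})=\frac{\langle v_D,v_{D'}\rangle}{\|v_D\|\,\|v_{D'}\|}\ge\frac{\|v_{D'}\|}{\|v_D\|}\ge e^{-2\kappa|D'\setminus D|}.
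$$
This is (i). It also gives $H^2(\mu_D,\mu_{D'})\le4\kappa|D'\setminus D|$.

**Step 3: arbitrary datasets.** The triangle inequality through $D\cup D'$ gives
$$
H^2(\mu_D,\mu_{D'})\le2H^2(\mu_D,\mu_{D\cup D'})+2H^2(\mu_{D'},\mu_{D\cup D'})\le8\kappa|D\triangle D'|. \qquad∎
$$

#### Proof of Corollary 1

Let $h=\lceil2b\log(Rb)\rceil$. If $n\le h$, return $f(\emptyset)$. Otherwise run Algorithm 1 with $k=n-h$, which has depth $h$.

Neighbours have $H^2\le16\kappa$ by Theorem 2. By Lemma 1, the left side of (1) is at most $\min\{4\sqrt\kappa,\,80\kappa/\varepsilon\}$, where the second term is omitted if $\varepsilon=0$. Lemma 2 gives
$$
\kappa\le\frac{\delta(\varepsilon+\delta)}{96}\le\max\Big\{\frac{\delta^2}{16},\frac{\varepsilon\delta}{80}\Big\},
$$
so (1) holds.

Under the additional hypotheses we have $b\le R$. Hence $h\le\lceil4b\log R\rceil$, which gives the constant $400$. The lower bound follows from Theorem 1 and the fact that $h^\star\ge1$. ∎

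#### Proof of Theorem 3

**Step 1: reduction to an average.** A *view* is a pair $U=(D,\varphi)$, where $|D|=n$ and $\varphi$ maps the $k$-subsets of $D$ to the unit ball. Two views are *adjacent* if their datasets are neighbours and their maps agree on common $k$-subsets. A rule assigns a probability vector $w_U$ to each view and returns $g(U)=\sum_Cw_U(C)\varphi(C)$. It suffices to find a rule with $\|g(U)-g(U')\|^2\le16/h$ for all adjacent views.

The set of rules is a product of simplices, so it is compact. Each of the required inequalities defines a closed set. We may therefore restrict attention to finitely many adjacent pairs.

The squared distances are convex in the weights. By the minimax theorem, it suffices to show the following. For each law $\omega$ on those pairs, some rule satisfies
$$
\mathbb E_{(U,U')\sim\omega}\|g(U)-g(U')\|^2\le16/h .
$$
We may take $\omega$ to be symmetric.

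**Step 2: a rule for $\omega$.** Let $U_0,\dots,U_h$ be the stationary Markov chain whose consecutive pairs have law $\omega$. Write $U_t=(D_t,\varphi_t)$. Each step removes one record, so $\bigcap_tD_t$ contains a $k$-subset $C^*$, which we choose as a function of the path. By adjacency, $X=\varphi_t(C^*)$ does not depend on $t$.

For views in the support of the chain, set
$$
g_t(U)=\mathbb E[X\mid U_t=U],\qquad w_U(C)=\frac1h\sum_{t=0}^{h-1}\Pr\{C^*=C\mid U_t=U\}.
$$
Use arbitrary weights elsewhere. On the support, this rule returns $g=h^{-1}\sum_{t<h}g_t$.

**Step 3: the estimate.** Let $M_t=\mathbb E[X\mid U_0,\dots,U_t]$ and $B_t=\mathbb E[X\mid U_t,U_{t+1}]$. By the Markov property,
$$
\mathbb E[M_{t+1}-M_t\mid U_t,U_{t+1}]=B_t-g_t(U_t).
$$
Jensen's inequality and the orthogonality of martingale increments give
$$
\sum_{t<h}\mathbb E\|B_t-g_t(U_t)\|^2\le\mathbb E\|X\|^2\le1 .
$$
The same argument in reversed time gives $\sum_{t<h}\mathbb E\|B_t-g_{t+1}(U_{t+1})\|^2\le1$. Hence
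$$
\sum_{t<h}\mathbb E_\omega\|g_t(U)-g_{t+1}(U')\|^2\le4 .
$$
Finally,
$$
g(U)-g(U')=\frac1h\sum_{t<h}\{g_t(U)-g_{t+1}(U')\}+\frac{g_h(U')-g_0(U')}h .
$$
The $L^2(\omega)$ norm of the right side is at most $2/\sqrt h+2/h\le4/\sqrt h$, as required.

**Step 4: optimality.** Let $|\mathcal X|=n+1$, and set $f(C)=\mathbf 1_{\mathcal X\setminus C}/\sqrt{h+1}$ for $|C|=k$. For any rule and any $x$, the vector $g(\mathcal X\setminus\{x\})$ has $x$-coordinate $1/\sqrt{h+1}$. Its other $n$ coordinates sum to $h/\sqrt{h+1}$, so some coordinate $x'\ne x$ is at most $h/(n\sqrt{h+1})$. The outputs on the neighbours $\mathcal X\setminus\{x\}$ and $\mathcal X\setminus\{x'\}$ thus differ in coordinate $x'$ by at least $k/(n\sqrt{h+1})$. ∎

#### Proof of Corollary 2

We have $|D_0|\ge k+h$, and $\mu_{D_0}$ is supported on $\mathcal V(D_0)$. By Cauchy–Schwarz and Theorem 2(i),
$$
\mu_D(\mathcal V(D_0))\ge\mathrm{BC}(\mu_{D_0},\mu_D)^2\ge e^{-4\kappa m}.
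$$
For the second claim, apply Lemma 2 with $b=4m/\beta$. ∎

#### Proof of Corollary 3

Fix the analyst's random coins. For neighbours $D,D'$, compare the transcripts on $D$ and on $D\cup D'$, using the same $k$ in both. After any common history, the next answers have Bhattacharyya coefficient at least $e^{-2\kappa}$.

Summing over the answers from the last to the first shows that the two transcript laws have coefficient at least $e^{-2\kappa T}$. Their Hellinger distance is therefore at most $2\sqrt{\kappa T}$. The same bound holds for $D'$ and $D\cup D'$. The triangle inequality and Lemma 1 give total variation at most $4\sqrt{\kappa T}$, and averaging over the analyst's coins preserves this bound. ∎
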